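\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,slashed,hyperref}

\newcommand{\ub}{\underline{u}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ns}{\slashed{\nabla}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Short pulses by one energy inequality]{On global short pulse solutions of nonlinear wave equations: a proof by one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miao, Pei and Yu that outgoing short pulse data, for semilinear wave systems on $\R^{3+1}$ with the null condition, produce global solutions which scatter. We subtract an explicit outgoing profile and bound the remainder on whole time slices, using one multiplier and at most three commutations with spatial translations and rotations. Only the first outgoing derivative of the data has to be small. An explicit blow-up example shows that angular regularity of the data, which the original proof also uses, cannot be omitted.
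\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns large solutions $\phi=(\phi^1,\dots,\phi^N)$ of the system
\begin{equation}\label{eq}
\Box\phi=Q(\nabla\phi,\nabla\phi)
\end{equation}
on $\R^{3+1}$, where $\Box=-\partial_t^2+\triangle$ and $\nabla=(\partial_t,\nabla_x)$. The components of the nonlinearity are
\[
Q^I(\nabla\phi,\nabla\phi)=\sum A^{\alpha\beta,I}_{JK}\,\partial_\alpha\phi^J\partial_\beta\phi^K .
\]
The coefficients are constant and obey the \emph{null condition}: for all $I,J,K$, the sum $\sum_{\alpha,\beta}A^{\alpha\beta,I}_{JK}\xi_\alpha\xi_\beta$ vanishes when $\xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2$. Miao, Pei and Yu \cite{MPY} proved global existence and scattering for \eqref{eq} with a class of large data concentrated in a thin shell. We deduce their theorem from a single differential inequality.

\subsection{Historical background}

In three space dimensions, general quadratic nonlinearities can make arbitrarily small solutions blow up, as John showed \cite{Jo}. Klainerman \cite{Kl} and Christodoulou \cite{Ch86} proved that the null condition prevents this. Their small data theorem now has short proofs based on the local energy method of Keel, Smith and Sogge \cite{KSS}. We mention those of Lindblad, Nakamura and Sogge \cite{LNS} and of Facci, McEntarrfer and Metcalfe \cite{FMM,FM}. The latter use the $r^p$-weighted estimates of Dafermos and Rodnianski \cite{DR} and commute only with translations and rotations.

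Short pulse data originate in Christodoulou's work on black hole formation \cite{Ch09}. Klainerman and Rodnianski \cite{KR} allowed such pulses to vary on a small angular scale. Wang and Yu \cite{WY} brought the method to \eqref{eq} with characteristic data, and \cite{MPY} treated the Cauchy problem. A different class of large data was found by Yang \cite{Ya13}.

Later work has turned to other equations. Ding, Dong and Xu \cite{DDX} studied \eqref{eq} in two space dimensions, for pulses of smaller amplitude, and constrained only the first outgoing derivative of the data, as we do. Ding, Xin and Yin \cite{DXY} studied quasilinear equations, and Dong, Wyatt and Zhao \cite{DWZ} a supercritical equation. Zhang and Zhou \cite{ZZ} proved a theorem for a scalar quasilinear equation whose smallness condition admits certain pulses, using angular Littlewood--Paley theory and a div-curl lemma. For the theorem of \cite{MPY} itself we know of no earlier proof besides the original one.

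\subsection{The data and the main theorem}

Write $r=|x|$ and $\theta=x/r$, and let $\Omega^j$ denote any product of $j$ of the rotations $\Omega_{il}=x_i\partial_l-x_l\partial_i$. We prescribe
\begin{equation}\label{cauchy}
(\phi,\partial_t\phi)|_{t=1}=(\phi_0,\phi_1).
\end{equation}
Fix a constant $K$, as large as we please. A pair $(\phi_0,\phi_1)$ of smooth functions on $\R^3$ is called \emph{short pulse data} if it is supported in $\{1-2\delta\le r\le 1\}$ and
\begin{align}
|(\delta\partial_r)^k\Omega^j\phi_0|&\le K\delta^{1/2}, && k+j\le5,\label{data1}\\
|(\delta\partial_r)^k\Omega^j(\phi_1+\partial_r\phi_0)|&\le K\delta^{1/2}, && k+j\le3.\label{data2}
\end{align}
The model is
\begin{equation}\label{model}
\phi_0=\delta^{1/2}\psi_0\Big(\frac{1-r}{2\delta},\theta\Big),\qquad
\phi_1=\delta^{-1/2}\psi_1\Big(\frac{1-r}{2\delta},\theta\Big),
\end{equation}
where the $\psi_i(s,\theta)$ are supported in $0<s<1$, $\psi_0$ is arbitrary, and $\psi_1=\frac12\partial_s\psi_0+O(\delta)$ in $C^3$. The energy of such data can be arbitrarily large, and the energy of their $k$-th derivatives has size $\delta^{-2k}$.

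\begin{MainTheorem}
There is $\delta_0>0$, depending only on $Q$ and $K$, with the following property. For every $\delta<\delta_0$ and all short pulse data, the problem \eqref{eq}, \eqref{cauchy} has a unique smooth solution $\phi$ on $[1,\infty)\times\R^3$. This solution scatters: there is a finite energy solution $\phi_+$ of $\Box\phi_+=0$ such that
\[
\|\nabla(\phi-\phi_+)(t)\|_{H^3(\R^3)}\to0\qquad\text{as }t\to\infty .
\]
\end{MainTheorem}

\begin{remark}[The data of \cite{MPY} are included]\label{rem:data}
The conditions displayed in \cite[(1.3), (1.4)]{MPY} are
\begin{equation}\label{literal}
|\nabla_x^k(\phi_1+\partial_r\phi_0)|+|\nabla_x^k\phi_0|+|\nabla_x^{k-1}\phi_1|\lesssim\delta^{1/2-k},\qquad 1\le k\le20 .
\end{equation}
They are used there with the understanding that rotations cost no power of $\delta$, as in \eqref{model}; see \cite[Remark 1.1 and Lemma 2.1]{MPY} and the restatement in \cite[Remark 1.3]{DDX}. Some such understanding is necessary: Section \ref{sec:example} gives data which satisfy \eqref{literal} and blow up.

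The proof in \cite{MPY} starts from the initial energy bounds of its Lemma 2.1. These include
\[
\|(\delta\partial_r)^k\Omega^j\partial_r\phi_0\|_{L^2}+\delta^{-1}\|(\delta\partial_r)^k\Omega^j(\phi_1+\partial_r\phi_0)\|_{L^2}\lesssim1,\qquad k+j\le7 .
\]
They imply \eqref{data1} and \eqref{data2}, because integration in $r$ and the Sobolev inequality on $\Sph$ give $\|h\|_{L^\infty}\lesssim\delta^{1/2}\sum_{j\le2}\|\partial_r\Omega^jh\|_{L^2}$ for $h$ supported in the shell. So the Main Theorem covers all the data treated in \cite{MPY}. That paper also requires $(\partial_t+\partial_r)^k\phi=O(\delta^{1/2})$ at $t=1$ up to a high order $k$. We require this only for $k\le1$.
\end{remark}

\subsection{Notations}

We use
\[
u=t-r,\qquad \ub=t+r,\qquad \rho=1+r,\qquad L=\partial_t+\partial_r,\qquad \Lb=\partial_t-\partial_r .
\]
The angular gradient $\ns$ has components $\ns_i=\partial_i-\theta_i\partial_r=r^{-1}\sum_l\theta_l\Omega_{li}$, and $\nb=(L,\ns)$ collects the derivatives tangent to the outgoing cones. In polar coordinates,
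\begin{equation}\label{polar}
r\Box h=\big(-L\Lb+r^{-2}\triangle_{\Sph}\big)(rh).
\end{equation}
After a rescaling, all our functions will vanish for $u\le1$. For such functions we put
\[
|Dh|^2=t|Lh|^2+t|\ns h|^2+u|\Lb h|^2 .
\]
Since $u\le t$, we have $t^{1/2}|\nb h|\le|Dh|$ and $u^{1/2}|\nabla h|\le|Dh|$.

The symbol $Z^k$ denotes any product of $k$ of the fields $\partial_1,\partial_2,\partial_3,\Omega_{12},\Omega_{13},\Omega_{23}$, all of which commute with $\Box$. A sum over $k$ includes all such products. The norm $\|\cdot\|$ is that of $L^2(\R^3,dx)$ at a fixed time. The positive constants $c$, $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $Q$ and $K$.

\subsection{Comments on the argument}

\subsubsection{Standard facts}
We use the classical local theory \cite[\S6.4]{Ho}. Smooth compactly supported data for \eqref{eq} have a unique smooth solution up to a maximal time $T$. In a backward light cone the solution is determined by the data on the base. If $T<\infty$, then $|\phi|+|\nabla\phi|+|\nabla^2\phi|$ is unbounded.

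We also use two properties of null forms from \cite{Kl}, whose proofs we recall. We have $\nabla h=(1,-\theta)\,\partial_th+(0,\theta Lh+\ns h)$, and the vector $(1,-\theta)$ is null. Hence
\begin{equation}\label{null}
|Q(\nabla h_1,\nabla h_2)|\lesssim|\nb h_1||\nabla h_2|+|\nabla h_1||\nb h_2|\lesssim(tu)^{-1/2}|Dh_1||Dh_2| .
\end{equation}
Next, the linear space of null forms is invariant under rotations. Therefore the Leibniz rule gives
\begin{equation}\label{leibniz}
Z^kQ(\nabla\phi,\nabla\phi)=\sum_{p+q\le k}\widetilde Q(\nabla Z^p\phi,\nabla Z^q\phi),
\end{equation}
where $\widetilde Q$ is a null form which may change from term to term.

\subsubsection{Main features}
We rescale so that the pulse has width $2$ and starts at time $R\approx\delta^{-1}$. We write $\phi=\Phi+w$, where $r\Phi$ is obtained by transporting the initial value of $r\phi$ along $L$. The quantity we estimate is an energy $E$ which controls $\sum_{k\le3}\|DZ^kw\|^2$.

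\begin{itemize}
\item The energy of $\Phi$ has size $R$. By the null condition, however, the error made by $\Phi$ contributes only $O(1)$ to $E$.
\item The terms coupling $\Phi$ to $w$ are linear in $w$. Their coefficient is $O(R^{1/2}t^{-3/2})$, whose integral over $[R,\infty)$ is bounded independently of $R$.
\item The terms quadratic in $w$ can be absorbed as long as $E\ll R^{1/2}$. The gain comes from the weights in $D$. In particular, both weights have size $t$ far behind the pulse, so $E\lesssim1$ already says that the solution is small there.
\end{itemize}

\subsubsection{Comparison with previous work}
The proof in \cite{MPY} has three stages. In the pulse region it uses two multipliers, a hierarchy of weights in $\delta$, transport estimates and an induction up to twelve commutations. A second induction proves smallness on the inner boundary of that region. Finally a characteristic small data problem is solved inside, by a Klainerman--Sobolev inequality with boundary terms. Inequality \eqref{ode} below replaces all three stages.

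The individual tools are known. Writing a pulse as a profile plus a remainder is the usual procedure of geometric optics \cite{AR}. Linear terms like ours occur in the stability theory of large solutions \cite{Al09,Ya12,LO}. Our multiplier is the scaling multiplier of Morawetz \cite{Mo61}, modified by a radial weight as in \cite{Mo68} and by Alinhac's ghost weight \cite{Al01}; related weights appear in \cite{LS}. We apply it to $rw$, as in \cite{DR}. The pairing of a local energy bound with decay in $r$ comes from \cite{KSS}, and our treatment of the quadratic terms is closest to \cite{FMM,FM,LNS}. Our contribution is the observation that, once $\Phi$ is subtracted, this one multiplier closes the large data problem.

\subsubsection{Outline}
Section \ref{sec:profile} constructs $\Phi$. Section \ref{sec:remainder} estimates $w$ and completes the proof. Section \ref{sec:example} contains the blow-up example and is not used in the proof.

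\section{The outgoing profile}\label{sec:profile}

Equation \eqref{eq} is unchanged if we replace $\phi$ by $\phi(\delta(t-1),\delta x)$. We make this replacement in Sections \ref{sec:profile} and \ref{sec:remainder}. The initial time becomes $R=1+\delta^{-1}$, and we assume $R\ge6$. The data are supported in $1\le u\le3$, and at $t=R$ they satisfy
\begin{equation}\label{rescaled}
|\partial_r^k\Omega^j\phi|\lesssim R^{-1/2}\quad(k+j\le5),\qquad
|\partial_r^k\Omega^jL\phi|\lesssim R^{-3/2}\quad(k+j\le3).
\end{equation}
Let $[R,T)$ be the maximal interval of existence. By finite speed of propagation, $\phi=0$ for $u\le1$.

Let $P=\{t\ge R,\ 1\le u\le3\}$, and note that $r\sim t$ on $P$. Define
\[
\Phi=\frac{F(u,\theta)}{r},\qquad F(u,\theta)=(R-u)\,\phi\big(R,(R-u)\theta\big)
\]
on $P$, and $\Phi=0$ elsewhere. Then $\Phi$ is smooth, and $F$ is $O(R^{1/2})$ in $C^5$. By \eqref{polar}, $\Box\Phi=r^{-3}\triangle_{\Sph}F$. Each of $\partial_t$ and $Z$ maps a function of the form $r^{-m}\widetilde F(u,\theta)$ to a sum of such functions, without lowering $m$ and at the cost of at most one derivative of $\widetilde F$. The operators $L$ and $\ns$ do the same and raise $m$ by one. Hence, for $k\le3$,
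\begin{equation}\label{profile}
|\nabla Z^k\Phi|\lesssim R^{1/2}t^{-1},\qquad
|\nb Z^k\Phi|\lesssim R^{1/2}t^{-2},\qquad
|Z^k\Box\Phi|\lesssim R^{1/2}t^{-3}.
\end{equation}
Since $u\le3$ on $P$, it follows that $|DZ^k\Phi|\lesssim R^{1/2}t^{-1}$.

Put $w=\phi-\Phi$. At $t=R$ we have $w=0$. Since $L(r\Phi)=0$, we also have $\partial_tw=L\phi+\phi/r$ there. Thus \eqref{rescaled} gives
\begin{equation}\label{wdata}
Z^kw=0,\qquad|\partial_tZ^kw|\lesssim R^{-3/2}\,\mathbf 1_P\qquad\text{at }t=R,\quad k\le3 .
\end{equation}

\section{The remainder}\label{sec:remainder}

\subsection{Main a priori estimate}

Let $W=\sum_{k\le3}|DZ^kw|$.

\begin{proposition}\label{main}
If $R$ is sufficiently large in terms of $Q$ and $K$, then
\[
\sup_{R\le t<T}\|W\|^2+\int_R^T\|\rho^{-5/8}W\|^2\,dt\lesssim1 .
\]
\end{proposition}

We first prove three linear estimates. In them, $h$ is any smooth function on $[R,T)\times\R^3$ which vanishes for $u\le1$, and $\psi=rh$. On the support of $h$ we have
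\begin{equation}\label{weights}
1\le u,\rho\le t,\qquad u+\rho=t+1 .
\end{equation}

\subsubsection{Sobolev and Hardy inequalities}

The first lemma is a weighted form of an inequality from \cite{Kl,KSS}.

\begin{lemma}\label{sobolev}
We have $\rho\,|Dh|\lesssim\sum_{k\le2}\|DZ^kh\|$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ with $u\ge1$, and let $\mathcal A=\{y:\big||y|-|x|\big|\le1\}$. Every smooth function $v$ satisfies
\begin{equation}\label{shell}
(1+|x|)\,|v(x)|\lesssim\sum_{k\le2}\|Z^kv\|_{L^2(\mathcal A)} .
\end{equation}
For $|x|\le2$ this follows from the embedding $H^2\subset L^\infty$ on the unit ball about $x$. For $|x|\ge2$ it follows from the same embedding on the cylinder $[|x|-1,|x|+1]\times\Sph$, since $dy=r^2\,dr\,d\theta$.

The smooth fields $G_i=\partial_i+t^{-1}x_i\partial_t$ satisfy $Gh=\theta Lh+\ns h-(u/t)\,\theta\,\partial_th$. Therefore
\[
|Dh|\sim t^{1/2}|Gh|+u^{1/2}|\nabla h| .
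\]
The commutator $[Z,\partial_\alpha]$ is a constant combination of the $\partial_\beta$, and $[Z,G_i]$ is a constant combination of the $G_l$ and $t^{-1}\partial_t$. Moreover, $u(t,x)\le2u(t,y)$ whenever $y\in\mathcal A$ and $u(t,y)\ge1$. The lemma follows by applying \eqref{shell} to $G_ih$ and $\partial_\alpha h$.
\end{proof}

\begin{lemma}\label{hardy}
For $m=1$ and for $m=\rho^{-5/4}$,
\[
\int m\,|Dh|^2\,dx\lesssim\int m\,|D\psi|^2\,dr\,d\theta .
\]
\end{lemma}

\begin{proof}
We have $r^2|Dh|^2\lesssim|D\psi|^2+t|h|^2$. Since $\partial_r(u/r)=-t/r^2$ and $\partial_rm\le0$,
\[
\int_0^\infty mt\,|h|^2\,dr=\int_0^\infty\frac ur\,\partial_r\big(m|\psi|^2\big)\,dr\le2\int_0^\infty mu\,|h||\partial_r\psi|\,dr .
\]
By Cauchy--Schwarz and $u\le t$, the left side is at most $4\int_0^\infty mu\,|\partial_r\psi|^2\,dr$. Finally, $u|\partial_r\psi|^2\le|D\psi|^2$.
\end{proof}

\subsubsection{The energy inequality}

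Our multiplier is $X=fL+g\Lb$, where
\[
f=\ub\,\big(4-\rho^{-1/4}+u^{-1/4}\big),\qquad g=u\,\big(1+\rho^{-1/4}\big).
\]
Note that $f\sim t$, $g\sim u$ and $f\ge g$. The corresponding energy is
\[
\mathcal E[h]=\int\Big(f|L\psi|^2+g|\Lb\psi|^2+(f+g)|\ns\psi|^2\Big)dr\,d\theta\sim\int|D\psi|^2\,dr\,d\theta .
\]

\begin{lemma}\label{energy}
Suppose that $|\Box h|\le H_1+H_2$, where $H_1,H_2\ge0$ and $H_1$ is supported in $P$. Then
\[
\frac{d}{dt}\mathcal E[h]+c\,\|\rho^{-5/8}Dh\|^2\le C\Big(t\|H_1\|^2+\|H_1\|\,\mathcal E[h]^{1/2}+\|u^{1/2}\rho^{5/8}H_2\|^2\Big),
\]
where the norms are taken over $\{u\ge1\}$.
\end{lemma}

\begin{proof}
Multiply \eqref{polar} by $-2X\psi$. Up to a divergence on $\Sph$,
\begin{align*}
-2r\Box h\cdot X\psi&=f\Lb|L\psi|^2+gL|\Lb\psi|^2+r^{-2}X\big(r^2|\ns\psi|^2\big)\\
&=\Lb\big(f|L\psi|^2+g|\ns\psi|^2\big)+L\big(g|\Lb\psi|^2+f|\ns\psi|^2\big)+B,
\end{align*}
where
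\[
B=-(\Lb f)|L\psi|^2-(Lg)|\Lb\psi|^2+\Big(\frac{2(f-g)}r-Lf-\Lb g\Big)|\ns\psi|^2 .
\]
At $r=0$ we have $L\psi=-\Lb\psi=h$ and $\ns\psi=0$. Integration in $dr\,d\theta$ therefore gives the boundary term $4\pi(f-g)|h|^2\big|_{r=0}\ge0$. Dropping it, we obtain
\begin{equation}\label{identity}
\frac d{dt}\mathcal E[h]+\int B\,dr\,d\theta\le2\int r\,(H_1+H_2)\,|X\psi|\,dr\,d\theta .
\end{equation}
The three coefficients in $B$ are
\begin{gather*}
-\Lb f=\tfrac14\,\ub\,\big(\rho^{-5/4}+2u^{-5/4}\big),\qquad -Lg=\tfrac14\,u\rho^{-5/4},\\
\frac{2(f-g)}r-Lf-\Lb g=\frac{2t}r\big(3-2\rho^{-1/4}+u^{-1/4}\big)-\frac t2\,\rho^{-5/4}\ge t\rho^{-5/4}.
\end{gather*}
Consequently
\begin{equation}\label{bulk}
4B\ge\rho^{-5/4}|D\psi|^2+tu^{-5/4}|L\psi|^2 .
\end{equation}

Now $|X\psi|^2\lesssim t^2|L\psi|^2+u^2|\Lb\psi|^2$, and \eqref{bulk} gives
\[
t^2|L\psi|^2\le4t\min(u,\rho)^{5/4}B,\qquad u^2|\Lb\psi|^2\le u|D\psi|^2\le4u\rho^{5/4}B .
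\]
By \eqref{weights} we have $t\min(u,\rho)\le2u\rho$. Hence
\[
|X\psi|\lesssim u^{1/2}\rho^{5/8}B^{1/2}\quad\text{everywhere},\qquad
|X\psi|\lesssim t^{1/2}B^{1/2}+|D\psi|\quad\text{on }P .
\]
In \eqref{identity}, use the first bound with $H_2$ and the second with $H_1$. By Cauchy--Schwarz, the right side of \eqref{identity} is at most $\frac12\int B\,dr\,d\theta$ plus the right side of the lemma. The remaining half of $\int B\,dr\,d\theta$ controls $\|\rho^{-5/8}Dh\|^2$, by \eqref{bulk} and Lemma \ref{hardy}.
\end{proof}

\subsubsection{Proof of Proposition \ref{main}}

Let $E(t)=\sum_{k\le3}\mathcal E[Z^kw]$. Lemma \ref{hardy} gives $\|W\|^2\lesssim E$, and \eqref{wdata} gives $E(R)\lesssim R\cdot R^2\cdot R^{-3}=1$. For $k\le3$, by \eqref{leibniz},
\[
\Box Z^kw=-Z^k\Box\Phi+\sum_{p+q\le k}\widetilde Q\big(\nabla Z^p(\Phi+w),\nabla Z^q(\Phi+w)\big).
\]
We estimate the right side by \eqref{null} and \eqref{profile}.
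\begin{itemize}
\item The terms without $w$ are $\lesssim Rt^{-3}\,\mathbf 1_P\le R^{1/2}t^{-5/2}\,\mathbf 1_P$, by the first inequality in \eqref{null}.
\item The terms linear in $w$ are $\lesssim R^{1/2}t^{-3/2}\,W\,\mathbf 1_P$, by the second.
\item The terms quadratic in $w$ are $\lesssim(tu)^{-1/2}\rho^{-1}\|W\|\,W$. Indeed $\min(p,q)\le1$, so Lemma \ref{sobolev} bounds one of $|DZ^pw|$, $|DZ^qw|$ by $C\rho^{-1}\|W\|$.
\end{itemize}
Thus $|\Box Z^kw|$, and likewise $|\Box Z^k\phi|$, is at most $H_1+H_2$, where
\begin{equation}\label{sources}
H_1=CR^{1/2}t^{-3/2}\,(t^{-1}+W)\,\mathbf 1_P,\qquad H_2=C(tu)^{-1/2}\rho^{-1}\|W\|\,W .
\end{equation}
A time slice of $P$ has volume $O(t^2)$, and $t^{-1/2}\rho^{1/4}\le R^{-1/4}$ by \eqref{weights}. Hence
\[
\|H_1\|\lesssim R^{1/2}t^{-3/2}(1+E)^{1/2},\qquad
\|u^{1/2}\rho^{5/8}H_2\|\lesssim R^{-1/4}E^{1/2}\|\rho^{-5/8}W\| .
\]
Apply Lemma \ref{energy} to each $Z^kw$ and sum. Since $Rt^{-2}\le R^{1/2}t^{-3/2}$, we get
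\begin{equation}\label{ode}
\frac{dE}{dt}+\big(c-CR^{-1/2}E\big)\,\|\rho^{-5/8}W\|^2\le CR^{1/2}t^{-3/2}\,(1+E).
\end{equation}

Fix these constants, with $C$ so large that also $1+E(R)\le C$. Put $M=Ce^{2C}$, and take $R$ so large that $2CMR^{-1/2}\le c/2$. On any interval $[R,t_1]$ where $1+E\le2M$, the coefficient $c-CR^{-1/2}E$ is at least $c/2$. Since $\int_R^\infty R^{1/2}t^{-3/2}\,dt=2$, Gronwall's inequality gives $1+E\le M$ on that interval. By continuity, $1+E\le M$ on all of $[R,T)$. Integrating \eqref{ode} then yields
\[
\frac c2\int_R^T\|\rho^{-5/8}W\|^2\,dt\le C+2CM .
\]
This proves the proposition. \qed

\subsection{Existence and scattering}

By Proposition \ref{main}, Lemma \ref{sobolev} and \eqref{profile}, the functions $\nabla\phi$ and $\nabla\nabla_x\phi$ are bounded on $[R,T)\times\R^3$. The equation then bounds $\partial_t^2\phi$. If $T$ were finite, integration in time would bound $\phi$ as well, contrary to the local theory. Hence $T=\infty$.

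By \eqref{weights} we have $u\rho\ge t$, so $u^{-1/2}\rho^{-3/8}\le t^{-3/8}$. Therefore \eqref{sources} gives
\[
\|\Box\phi\|_{H^3}\lesssim\|H_1\|+\|H_2\|\lesssim R^{1/2}t^{-3/2}+t^{-7/8}\|\rho^{-5/8}W\| .
\]
The right side is integrable over $[R,\infty)$, by Cauchy--Schwarz and Proposition \ref{main}. The free wave group $U(t)$ preserves the norm $(\|\nabla_xh_0\|_{H^3}^2+\|h_1\|_{H^3}^2)^{1/2}$ of a pair $(h_0,h_1)$. By Duhamel's formula, $U(-t)(\phi,\partial_t\phi)(t)$ converges in this norm as $t\to\infty$. Let $\phi_+$ be the free wave whose data at time $0$ are the limit. Then $\|\nabla(\phi-\phi_+)(t)\|_{H^3}\to0$. Undoing the rescaling completes the proof of the Main Theorem. \qed

\section{Data without angular regularity}\label{sec:example}

We return to the original variables and justify the claim made in Remark \ref{rem:data}. The example varies on the angular scale $\delta^{1/2}$, which is the scale used in \cite{KR}. Write $\partial_\pm=\partial_t\pm\partial_3$ and consider
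\begin{equation}\label{system}
\begin{split}
\Box\phi^1&=2\big(\partial_2\phi^1\,\partial_-\phi^2-\partial_-\phi^1\,\partial_2\phi^2\big),\\
\Box\phi^2&=2\big(\partial_1\phi^2\,\partial_-\phi^1-\partial_-\phi^2\,\partial_1\phi^1\big).
\end{split}
\end{equation}
The forms on the right are antisymmetric, so they satisfy the null condition.

\begin{proposition}
For every $\delta\le\frac14$ there are smooth data, supported in $\{1-2\delta\le r\le1\}$ and satisfying \eqref{literal} with constants independent of $\delta$, for which \eqref{system} has no smooth solution on $[1,2]\times\R^3$.
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$ and $\chi(\frac32)=1$. For $1\le t<2$ put
\[
s=\frac{t-x_3}\delta,\qquad v=\frac{\chi(s)}{1-(t-1)\chi(s)} .
\]
Then $\partial_+v=v^2$, so $\Box(x_Iv)=-2x_Iv\,\partial_-v$ for $I=1,2$. Hence $(x_1v,x_2v)$ solves \eqref{system}.

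Let $z=\delta^{-1/2}(x_1,x_2)$. Choose a smooth $\eta(z)$ equal to $1$ for $|z|^2\le1$ and to $0$ for $|z|^2\ge\frac32$. Multiplying the data of this solution at $t=1$ by $\eta$ gives
\[
\phi_0=\delta^{1/2}z\,\eta(z)\chi(s),\qquad\phi_1=-\partial_3\phi_0+\delta^{1/2}z\,\eta(z)\chi(s)^2 .
\]
On their support $r\ge x_3\ge1-2\delta$ and $r^2\le(1-\delta)^2+\frac32\delta\le1$. Moreover,
\[
\partial_r-\partial_3=\frac1r\,z\cdot\nabla_z+\frac{|z|^2}{r(r+x_3)}\,\partial_s ,
\]
and these coefficients are smooth in $(z,s)$ on the support, uniformly in $\delta$. Thus $\delta^{-1/2}\phi_0$, $\delta^{1/2}\phi_1$ and $\delta^{-1/2}(\phi_1+\partial_r\phi_0)$ are bounded in every $C^k$ as functions of $(z,s)$. Each derivative in $x$ costs at most $\delta^{-1}$, so \eqref{literal} holds.

Let $x_*=(0,0,2-\frac32\delta)$. If $t=1$, $|x-x_*|\le1$ and $s\ge1$, then
\[
x_1^2+x_2^2\le1-(1-\delta/2)^2\le\delta,
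\]
so $\eta=1$. Where $s\le1$ the data vanish. The cutoff therefore does not change the data on the ball $|x-x_*|\le1$. A smooth solution must then equal $(x_1v,x_2v)$, together with its derivatives, on $\{|x-x_*|\le2-t,\ 1\le t<2\}$. Along the ray $x=(0,0,t-\frac32\delta)$ this gives $\partial_1\phi^1=(2-t)^{-1}$, which is unbounded as $t\to2$.
\end{proof}

\end{document}
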